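# Ferromagnetic scars of the long-range transverse-field Ising chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transverse-field Ising ring with couplings $r^{-\alpha}$, $\alpha>2$, has ferromagnetic scars at fixed weak field $h$ and arbitrarily large size $N$. For all but countably many $\alpha$, any fixed number of finite domains imprinted on the ground state leave the chain magnetized for a time exponential in $N$. This holds even above the energy of two free domain walls. Most macroscopic domains instead lose their time-averaged magnetization in a time of order $N/h$. For $2<\alpha<\alpha_*\approx2.48$ we also find a transition at excitation energy $N^{\gamma_c}$, with $\gamma_c=1-2\zeta(\alpha)/\zeta(\alpha-1)$ in the weak-field limit. For each $\gamma<\gamma_c$, a sufficiently weak fixed field gives at least $\exp(N^\gamma)$ ferromagnetic eigenstates.

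*Introduction.—* Ising chains with couplings $r^{-\alpha}$ have no thermal order when $\alpha>2$, because a domain wall then has finite energy [1]. Their magnetization can nevertheless relax very slowly [2,3]. This behavior has been studied through simulations and effective models with one or two domain walls [4–6].

Corps and Relaño [7] found ferromagnetic excited states in this regime by diagonalizing rings with $N\le22$, and named them ferromagnetic scars. They observed that a few small domains preserve the magnetization while large domains do not. They proposed that the survival time grows exponentially with $N$, and conjectured that a critical fraction of reversed spins separates the two behaviors.

The rigorous results that we know do not decide these questions. Lapa and Levin [8] proved exponentially small splitting under weak long-range perturbations, for the ground doublet. Yin and Lucas [9] obtained symmetry-breaking excited states from a Peierls condition, whereas here the barrier to reversing the magnetization is bounded.

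In this Letter we treat the full Hamiltonian at a field that does not depend on $N$. We prove the existence of the scars and their exponential survival time, and we identify the spectral condition that protects them. We then show that any critical domain fraction must vanish as $h\to0$, and we locate a transition at subextensive energy. All proofs are in the appendices.

*Model.—* On a ring of $N$ sites with distance $d_{ij}$, let
$$H=H_0+hV,\qquad H_0=\sum_{i<j}J_{ij}(1-\sigma^x_i\sigma^x_j),\qquad V=\sum_i\sigma^z_i, \tag{1}$$
with $J_{ij}=d_{ij}^{-\alpha}$ and $\alpha>2$. This is the model of Ref. [7], with the bounded Kac factor absorbed in the energy unit. The order parameter is $m=N^{-1}\sum_i\sigma_i^x$. Eigenstates are always taken with definite parity $\Pi=\prod_i\sigma_i^z=\pm1$.

Let $|A\rangle$ be the product state with $\sigma^x_i=-1$ exactly on the set $A$. It has $|m|=1-2s(A)/N$, where $s(A)=\min(|A|,N-|A|)$. Its classical energy is
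$$E(A)=2\sum_{i\in A,\;j\notin A}J_{ij}. \tag{2}$$
On the infinite chain, a single reversed spin and a single domain wall, or kink, cost respectively
$$\mu=4\zeta(\alpha),\qquad \kappa=2\zeta(\alpha-1). \tag{3}$$
On the ring, $E(A)$ is at least twice the number of kinks and at most $\mu s(A)\le 8s(A)$.

*Excitation spectrum and symmetry breaking.—* The order parameter vanishes in every parity eigenstate, so symmetry breaking must be read from doublets [7,10]. We call an eigenstate $\varphi$ **$(\delta,\Delta)$-ferromagnetic** if
$$\langle\varphi'|m|\varphi\rangle\ge1-\delta$$
for some unit vector $\varphi'$ made of opposite-parity eigenstates with energies within $\Delta$ of that of $\varphi$. The state $(\varphi+\varphi')/\sqrt2$ then has $\langle m(t)\rangle\ge1-\delta-\Delta|t|$. When the window contains a single level, this matrix element is the quantity $\lambda_n$ of Ref. [7].

Our first result controls the entire spectrum. In either parity sector, let $0=\omega_0(h)\le\omega_1(h)\le\cdots$ be the excitation energies above the ground state of that sector.

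**Theorem 1.** *For all $N\ge8$, all $n$ and $0\le h\le1/10$,*
$$e^{-20h}\,\omega_n(0)\le\omega_n(h)\le e^{20h}\,\omega_n(0). \tag{4}$$

The numbers $\omega_n(0)$ are the classical energies (2). Relative spectral bounds are known for short-range unperturbed Hamiltonians [11,12]. Our proof builds on the Kirkwood–Thomas ansatz [13] in the contraction form of Datta and Kennedy [14]. It uses a norm that requires no spatial decay of the couplings.

*Ferromagnetic scars.—* Let $\mathcal D$ be the set of finite limits of $E(A)$ along sequences of rings and configurations with $s(A)\to\infty$. These are the energies at which kinks can separate freely, and the smallest is $2\kappa$. We call $\omega$ **$\eta$-nonresonant** if $\omega=0$ or
$$|\ln(\omega/E)|\ge\eta\quad\text{for all }E\in\mathcal D. \tag{5}$$

**Theorem 2.** *Let $\alpha>2$, $\Lambda>0$ and $0<\eta\le1$. There is $N_0$ such that the following holds for $N\ge N_0$ and $0<h\le\eta/100$.*

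*(a) Every eigenstate with $\eta$-nonresonant excitation energy $\omega\le\Lambda$ is $(\eta,\Delta)$-ferromagnetic, with $\Delta=(10h/\eta)^{N/5}$.*

*(b) Every normalized superposition of these eigenstates satisfies $|\langle m(t)\rangle-\langle m(0)\rangle|\le2\eta$ for $|t|\le(\eta/10h)^{N/3}$.*

Local spin flips populate these states. Let $\psi_\pm$ be the normalized ground states of the two sectors, chosen positive in the $\sigma^z$ basis, and set
$$\Omega=\frac{\psi_++\psi_-}{\sqrt2},\qquad \Psi_A=\prod_{i\in A}\sigma^z_i\;\Omega . \tag{6}$$
Thus $\Psi_A$ is the domain pattern $A$ imprinted on the magnetized ground state. At $h=0$ it equals $|A\rangle$.

**Corollary.** *In the setting of Theorem 2, let $1\le|A|\le N/2$, and let $E(A)\le\Lambda/3$ be $2\eta$-nonresonant. Then*
$$\langle\Psi_A|m(t)|\Psi_A\rangle\ge1-3\eta-24h/\eta\qquad\text{for }|t|\le(\eta/10h)^{N/3}. \tag{7}$$

The hypothesis holds in two situations.

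(i) For every $\alpha>2$, it holds for domains of lengths $\ell_j$, in any positions, provided that
$$\sum_jE_{\ell_j}<2\kappa,\qquad E_\ell=4\sum_{r\ge1}\min(r,\ell)\,r^{-\alpha}. \tag{8}$$
Indeed, $E(A)\le\sum_jE_{\ell_j}$. For one domain, $2\kappa-E_\ell$ is of order $\ell^{2-\alpha}$, so all lengths $\ell\ll h^{-1/(\alpha-2)}$ are protected.

(ii) Appendix B defines a countable set $\mathcal X$ of exceptional exponents. For $\alpha\notin\mathcal X$ and any $k$, the hypothesis holds for **all** sets with $|A|\le k$, with one $\eta=\eta(\alpha,k)>0$ and large $N$. Theorem 1 moves $\ln\omega$ by at most $\eta/5$. Hence, for $h\le\eta/100$, there are at least $2\binom Nk$ scars with exponentially small splitting.

In case (ii) the energy can be far above the barrier $2\kappa$, since $k$ separate flips cost at least $4k$. The magnetization survives because no configuration with free kinks has a matching energy.

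*Ferromagnetic-paramagnetic transition.—* A macroscopic domain has energy close to $2\kappa\in\mathcal D$, and it does relax. Write $\Psi_\ell$ for the state (6) with one domain of length $\ell$.

**Theorem 3.** *Let $\alpha>2$, $\alpha\notin\mathcal X$ and $\delta>0$. There are $h_0,C>0$ such that, for $0<h\le h_0$, all sufficiently large $N$ and every $T\ge CN/h$,*
$$\frac1N\sum_{\ell=1}^{N-1}\left|\frac1T\int_0^T\langle\Psi_\ell|m(t)|\Psi_\ell\rangle\,dt\right|\le\delta. \tag{9}$$

Suppose that all domains with $\ell/N<x_c$ kept a magnetization of at least $1/2$. Then (9) forces $x_c\le2\delta$. In the thermodynamic limit, any such critical fraction therefore tends to zero with $h$. The data for $N\le20$ show the opposite trend [7].

A second transition occurs when the number of excitations grows with $N$. Define
$$\gamma_c=\max\Big\{0,\;1-\frac\mu\kappa\Big\}=\max\Big\{0,\;1-\frac{2\zeta(\alpha)}{\zeta(\alpha-1)}\Big\}. \tag{10}$$
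The ratio $\zeta(\alpha-1)/\zeta(\alpha)$ is the mean of $r$ under the weight $r^{-\alpha}$, so it decreases from $\infty$ to $1$. Hence $\gamma_c>0$ exactly for $\alpha<\alpha_*\approx2.48$, where $\zeta(\alpha_*-1)=2\zeta(\alpha_*)$. At $\alpha=2.2$, $\gamma_c\approx0.47$.

**Theorem 4.** *Let $\alpha>2$ and $\gamma,\delta\in(0,1)$. Consider the Gibbs state whose mean energy lies $N^\gamma$ above the ground energy. Each statement below holds for all sufficiently small fixed $h>0$.*

*(a) Let $\gamma<\gamma_c$ and $0<a<(\gamma_c-\gamma)/(1-\gamma_c)$. Then the probability of $|m|\ge1-\delta$ tends to one as $N\to\infty$. Moreover, for large $N$, at least $\exp(N^\gamma)$ orthonormal eigenstates are $(\delta,N^{-a})$-ferromagnetic.*

*(b) If $\gamma>\gamma_c$, then $\langle m^2\rangle\to0$.*

The value of $\gamma_c$ has a simple interpretation. A density $N^{\gamma-1}$ of reversed spins is accompanied by a density $N^{(\gamma-1)\kappa/\mu}$ of free kinks. Order disappears when the ring contains many of the latter. The crossing of the two quasiparticle masses was found numerically by Vanderstraeten *et al.* [15], at $\alpha\approx2.3$–$2.4$ for finite fields.

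*Discussion.—* The scars of Ref. [7] persist as $N\to\infty$, with the exponential survival time proposed there. They exist for every $\alpha>2$ once the field is weak enough. What selects them is condition (5), which depends on absolute domain lengths. For example, the two patterns compared in Ref. [7] at $\alpha=2.2$ both satisfy (8), since $3E_1<18$, $E_3+E_4<20$ and $2\kappa>22$. The second pattern relaxes at $N=20$, but its version (6) is protected on long rings at weak field.

Several questions remain open:

- Our count of ferromagnetic eigenstates is stretched exponential. We do not prove the exponential growth suggested by the numerics.
- The states (6) differ from bare product states by $O(h\sqrt N)$ in norm. At fixed $h$ the bare states have positive excitation energy density, and our dynamical results do not cover them.
- The field thresholds in case (ii) and in Theorems 3 and 4 are not explicit.
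- We do not determine whether a given $\alpha$ belongs to $\mathcal X$. Only case (ii) and Theorem 3 depend on this.

## Appendix A: Ground-state representation and proof of Theorem 1

Fix the parity $p$. States are functions of $z\in\{\pm1\}^N$ with $\prod_iz_i=p$. The monomials $z_A=\prod_{i\in A}z_i$, one for each pair $\{A,A^c\}$, are an orthonormal basis for the uniform measure. They represent $(|A\rangle+p|A^c\rangle)/\sqrt2$.

For an edge $e=\{i,j\}$ of any length, let $X_e=\sigma_i^x\sigma_j^x$ and $\nabla_e=1-X_e$. Then $\nabla_ez_A=2z_A$ if $e$ has exactly one end in $A$, and $\nabla_ez_A=0$ otherwise. Thus $H_0=\sum_eJ_e\nabla_e$ and $H_0z_A=E(A)z_A$.

For $f=\sum_Af_Az_A$ and $\rho\ge1$, define
$$|f|_\rho=\sum_A\rho^{s(A)}|f_A|,\qquad [f]_\rho=\max_e|\nabla_ef|_\rho .$$
The norm $|\cdot|_\rho$ dominates the supremum norm. It is submultiplicative, because $s$ is subadditive under symmetric differences. Since $E(A)\ge4$ for nontrivial $A$,
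$$\sum_eJ_e|\nabla_ef|_\rho=|H_0f|_\rho,\qquad [f]_\rho\le\tfrac14[H_0f]_\rho. \tag{A1}$$
The product rule gives $|\nabla_e(ff')|_\rho\le|\nabla_ef|_\rho|f'|_\rho+|f|_\rho|\nabla_ef'|_\rho$, and hence $|\nabla_e\exp f|_\rho\le\exp(|f|_\rho)|\nabla_ef|_\rho$.

**Lemma 1.** *For complex $h$ with $\rho|h|\le1/10$, $H$ has an eigenvector $e^g$, analytic in $h$, with $g_\emptyset=0$ and $[H_0g]_\rho\le8\rho|h|$. For real $h$ it is proportional to $\psi_p$. Let $E_0$ be its energy, $c_e=\exp(-\nabla_eg)$ and $L=\sum_eJ_ec_e\nabla_e$. Then*
$$(H-E_0)(fe^g)=(Lf)e^g,\qquad |c_e-1|_\rho\le e^{2\rho|h|}-1,\qquad [H_0f]_\rho\le2[Lf]_\rho. \tag{A2}$$

*Proof.* Take any $g$ with $[H_0g]_\rho\le4/5$, so that $[g]_\rho\le1/5$. Apply $\nabla_{e'}$ to $(L-H_0)f=\sum_eJ_e(c_e-1)\nabla_ef$. The product rule and (A1) give
$$[(L-H_0)f]_\rho\le(e^{1/5}-1)[H_0f]_\rho+e^{1/5}[H_0g]_\rho[f]_\rho\le\tfrac12[H_0f]_\rho. \tag{A3}$$

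Modulo constants, the eigenvalue equation for $e^g$ is
$$H_0g=-hV+\sum_eJ_e\big(\exp(-\nabla_eg)-1+\nabla_eg\big).$$
The derivative of the right side with respect to $g$ is $-(L-H_0)$, and $[V]_\rho=4\rho$. By (A3), this equation defines a contraction of the ball $[H_0g]_\rho\le4/5$ with constant $1/2$. Its fixed point is analytic and obeys the stated bound.

For real $h$ we have $e^g>0$, so it is the ground state by the Perron–Frobenius theorem. The identity in (A2) follows by substitution, and the inequalities follow from (A1) and (A3). ∎

*Proof of Theorem 1.* Take $\rho=1$ and $\psi=\psi_p$. The operator $L$ is self-adjoint for the weight $\psi^2$, and its kernel consists of the constants. The function $E_0'-V$, with $E_0'=dE_0/dh$, has mean zero by the Hellmann–Feynman theorem. We can therefore solve $L^2w=E_0'-V$ with $w$ real. By (A1) and (A2),
$$[H_0w]_1\le2[Lw]_1\le[L^2w]_1=4,\qquad[w]_1\le1 .$$

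Regard $w$ as a multiplication operator and set
$$B=V-E_0'+[H,[H,w]].$$
This operator is real and symmetric, and $B\psi=0$. Consequently, for real $f$,
$$\langle f\psi|B|f\psi\rangle=-\tfrac12\sum_{z\ne z'}B_{zz'}\,\psi(z)\psi(z')\,\big(f(z)-f(z')\big)^2,$$
where the normalization of the uniform measure is absorbed in $\psi$. The off-diagonal entries come from
$$[H,[H,w]]=\sum_{e,e'}J_eJ_{e'}(\nabla_e\nabla_{e'}w)X_eX_{e'}+h\sum_eJ_e(\nabla_ew)(\nabla_eV)X_e .$$

Let $D_e=\frac12\sum_z\psi\,(X_e\psi)(\nabla_ef)^2$, so that $\langle f\psi|H-E_0|f\psi\rangle=\sum_eJ_eD_e$. One edge flip changes $\psi$ by a factor of at most $e^{1/5}$. Splitting a double flip into two steps bounds its contribution by
$$2e^{1/5}J_eJ_{e'}\,|\nabla_e\nabla_{e'}w|_1\,(D_e+D_{e'}).$$
Summing with (A1),
$$|\langle f\psi|B|f\psi\rangle|\le\big(4e^{1/5}[H_0w]_1+4h[w]_1\big)\sum_eJ_eD_e\le20\,\langle f\psi|H-E_0|f\psi\rangle .$$

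A commutator with $H$ has zero expectation in an eigenstate. Along each analytic eigenvalue branch we thus have $d\omega/dh=\langle B\rangle$, and so $|d\omega/dh|\le20\omega$. Integrating and ordering the branches gives (4). ∎

Write $\langle f\rangle=\langle\psi|f|\psi\rangle$. The spectral gap from Theorem 1 and the bound $\sum_eJ_e\le2N$ give the Poincaré inequality
$$\langle f^2\rangle-\langle f\rangle^2\le CN\max_e\langle(\nabla_ef)^2\rangle. \tag{A4}$$
Since $\partial_h\psi=(Lw)\psi$, it implies $\|\Psi_A-|A\rangle\|\le Ch\sqrt N$.

## Appendix B: The classical spectrum

Assign to each edge the shorter arc between its ends. An antipodal pair counts as two edges of half weight, one for each arc. Write $a\in e$ when the bond $a$ lies on the arc of $e$.

For a set $X$ of bonds, let $E(X)$ be twice the total weight of the edges whose arcs contain an odd number of bonds of $X$. If $X$ is the kink set of $A$, then $E(X)=E(A)$.

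For a finite set $X$ on the infinite line, let $n_r$ count the windows of $r$ consecutive bonds that contain an odd number of kinks.

- If $|X|$ is odd, each of the $r$ tilings by such windows contains an odd window, and exactly one when $r$ is large. Hence $n_r\ge r$, with equality for large $r$.
- If $|X|$ is even and nonzero, then $n_r\ge2$, from the windows containing only an extreme kink. Also, $n_r$ is constant for large $r$.

Now take kink sets of bounded energy with $N\to\infty$. Their cardinalities are bounded. Along a subsequence they consist of fixed groups whose mutual distances diverge. The edges of length at least $d$ covering a given bond have total weight $O(d^{2-\alpha})$, so the interaction between groups vanishes. If $j$ of the groups are odd, then
$$E(X)\to2\sum_{r\ge1}n_rr^{-\alpha},\qquad n_1=|X|,\quad n_r\ge jr,\quad n_r=jr+\text{const for large }r, \tag{B1}$$
with integers $n_r$. For kink sets of spin configurations, $j$ is even. Then $s(A)$ stays bounded if $j=0$ and diverges if $j\ge2$.

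Let $\mathcal X$ be the set of $\alpha>2$ at which two different, eventually affine, integer sequences give the same sum in (B1). Distinct Dirichlet series are distinct analytic functions, and there are countably many pairs of sequences. Therefore $\mathcal X$ is countable.

**Lemma 2.**

*(a) $\mathcal D$ is closed and $\min\mathcal D=2\kappa$.*

*(b) Given $\Lambda$ and $0<\eta\le1$, there is $K$ such that $|E(A)-\omega|\ge\eta E(A)/2$ whenever $s(A)>K$ and $\omega\le\Lambda$ is $\eta$-nonresonant.*

*(c) Let $\alpha\notin\mathcal X$. For each $k$ there is $\eta>0$ such that all $E(A)$ with $|A|\le k$ are $2\eta$-nonresonant for large $N$. There is also $\eta_0>0$ such that, for large $N$, only single domains satisfy $|\ln(E(A)/2\kappa)|\le2\eta_0$.*

*(d) For large $N$, every odd set of at least three bonds has $E(X)\ge\kappa+3$.*

*Proof.* (a) Closedness follows by a diagonal argument. Equation (B1) gives the lower bound, and a domain covering half the ring attains it.

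(b) Otherwise a subsequence gives $E\in\mathcal D$ and a nonresonant $\omega$ with $|E-\omega|\le\eta E/2$. But (5) implies $|E-\omega|\ge(1-e^{-\eta})E>\eta E/2$.

(c) A failure of the first claim would equate a sum (B1) having $j=0$ with one having $j\ge2$. A failure of the second would equate a sum having $n_1>2$ with the sum for $n_r=2r$. Both are excluded when $\alpha\notin\mathcal X$.

(d) Every limit (B1) of such sets has $n_r\ge r$ and $n_1\ge3$, so it is at least $\kappa+4$. ∎

## Appendix C: Construction of the ferromagnetic doublets

We obtain the partner of an eigenstate by acting with an order parameter, following the idea of Horsch and von der Linden [16]. Let $S=\max(-1,\min(1,4m))$, and let $Q$ project on $|m|<1/2$. A spin flip changes $S$ by at most $8/N$. For $N\ge8$ and $h\le1/10$,
$$[H,S]=Q[H,S]Q,\qquad\|[H,S]\|\le8h\le1. \tag{C1}$$

If $H\varphi=E\varphi$, then $S\varphi$ has the opposite parity and $\|(H-E)S\varphi\|\le\|Q\varphi\|$. Project $S\varphi$ on the energies within $\Delta$ of $E$, and normalize it with a suitable phase. This gives a unit vector $\varphi'$ with
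$$\langle\varphi'|m|\varphi\rangle\ge\langle\varphi|\,|m|\,|\varphi\rangle-\|Q\varphi\|^2-\|Q\varphi\|/\Delta, \tag{C2}$$
whenever the right side is positive.

*Proof of Theorem 2.* Put $\rho=\eta/(10h)\ge10$, and let $P$ project on the eigenstates in question. Lemma 1 gives $|c_e-1|_\rho\le\eta/4$ and $[g]_\rho\le\eta/5$. Every nontrivial $A$ has at least two kinks. Summing $|\nabla_eg|_\rho$ over nearest-neighbor edges therefore gives $|g|_\rho\le\eta N/20$.

Write one of these normalized eigenstates as $\varphi=fe^g$. From $(H_0-\omega)f=-(L-H_0)f$ and (A1),
$$\sum_A|E(A)-\omega|\,\rho^{s(A)}|f_A|\le\frac\eta4\sum_AE(A)\,\rho^{s(A)}|f_A| .$$
By Lemma 2(b), the terms with $s(A)>K$ contribute no more to the last sum than those with $s(A)\le K$. There are at most $(N+1)^K$ of the latter. Each has $E(A)\le8K$ and $|f_A|\le e^{\eta N/20}$. Hence
$$|\varphi|_\rho\le(1+2K)(N+1)^K\rho^Ke^{\eta N/10}.$$

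By Theorem 1 the rank of $P$ is at most polynomial in $N$, since bounded energy allows only boundedly many kinks. Summing over an eigenbasis gives
$$\|\mathbf 1[s>n]\,P\|\le N^C\rho^{K-n}e^{\eta N/10}, \tag{C3}$$
with $C$ and $K$ depending only on $\alpha,\Lambda,\eta$.

Take $n=\eta N/4$. Up to exponentially small errors, the range of $P$ is supported on $|m|\ge1-\eta/2$. In particular, $\|(m-S)P\|\le\eta/2+o(1)$.

Next take $n=N/4$. Since $\ln10>2$, we get $\|QP\|=o(\rho^{-N/5})$. Both estimates are uniform in $\rho\ge10$.

Part (a) now follows from (C2). By (C1), every state in the range of $P$ has $|d\langle S\rangle/dt|\le\|QP\|^2$, which gives (b). ∎

*The ground doublet.* Both $\psi_\pm$ are nonresonant, so their energies differ by an exponentially small amount. By (C1) and the gap from Theorem 1, $S\psi_+=\pm\psi_-$ up to an exponentially small error. The sign is positive, because $\langle\psi_-|m|\psi_+\rangle\ge0$ and $\|(m-S)\psi_+\|\le1/2+o(1)$. The same argument applies to $\psi_-$. For any fixed $\eta\in[100h,1]$, we conclude that
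$$S\psi_\pm=\psi_\mp+O(e^{-cN}),\qquad\|\mathbf 1[m<1-\eta/2]\,\Omega\|=O(e^{-cN}). \tag{C4}$$

*Proof of the Corollary.* By (A1) and (A2) with $\rho=1$, in each sector
$$\|(H-E_0-E(A))\,z_A\psi_p\|\le3hE(A). \tag{C5}$$
All levels with $|\ln(\omega/E(A))|\le\eta$ belong to $P$. The levels outside $P$ thus have $|\omega-E(A)|\ge\eta E(A)/2$, and so $\|(1-P)\Psi_A\|\le6h/\eta$.

Lemma 2(b) with $\omega=E(A)$ shows that $|A|\le K$. Then (C4) gives $\langle m(0)\rangle\ge1-\eta$ for large $N$. Replacing $\Psi_A$ by $P\Psi_A$ changes $\langle m(t)\rangle$ by at most $12h/\eta$ at any time. Theorem 2(b) yields (7). ∎

## Appendix D: Relaxation of macroscopic domains

We construct a two-kink Hamiltonian with controlled error and use it to write $m$ as a time derivative. Fix a small $\epsilon>0$. Constants $C$ depend only on $\alpha$, and $C_\epsilon$ also on $\epsilon$. Asymptotics in $N$ are at fixed $\epsilon$ and $h$.

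**One kink.** Introduce bond variables $\tau_a=\pm1$ with $z_i=\tau_{i-1}\tau_i$ and $\tau_{a+N}=p\tau_a$. Let $X_e$ reverse the $\tau_a$ with $a\in e$. Then $H_0$ and $L$ act on all functions of $\tau$, and the even functions are the functions of $z$. The monomial of a bond set $X$ has $H_0$-eigenvalue $E(X)$. Let $\kappa_N\le\kappa$ be the energy of a single kink.

In the spirit of Ref. [14], we seek translates $k_a=\tau_a+y_a$, where $y_a$ contains only odd monomials with at least three kinks, such that
$$(L-\kappa_N)k_a=\sum_{-N/2<r\le N/2}t_r\,k_{a+r}. \tag{D1}$$
Put $W=L-H_0$. Equation (D1) says that $t_r$ is the coefficient of $\tau_{a+r}$ in $Wk_a$, and that
$$y_a=(H_0-\kappa_N)^{-1}\Big(\sum_rt_rk_{a+r}-Wk_a\Big).$$

Measure odd functions by $|f|_*=|\tau_af|_2$. As in (A1), $|Wf|_*\le C|h|\,|H_0f|_*$. Translation by $r$ costs a factor of at most $2^{|r|}$, and $\sum_r2^{|r|}|t_r|\le|Wk_a|_*$. By Lemma 2(d), $H_0(H_0-\kappa_N)^{-1}$ is uniformly bounded on the monomials allowed in $y_a$. For small complex $h$, the equation for $y_a$ is therefore a contraction on $|H_0y_a|_*\le1$. Its solution is analytic in a disk independent of $N$.

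To first order, $g=-hV/\mu_N$ with $\mu_N=E(\{i\})$ the energy of one reversed spin, and
$$W\tau_a=\frac{4h}{\mu_N}\sum_{e=\{i,j\}\ni a}J_e(z_i+z_j)\tau_a+O(h^2).$$
Write $k_a=\tau_a\chi_a$. Cauchy's estimates give
$$\sum_r2^{|r|}\,|t_r-h\delta_{|r|,1}|\le Ch^2,\qquad|\chi_a-1-h\chi_a^{(1)}|_2\le Ch^2. \tag{D2}$$
Here $\chi_a^{(1)}$ is linear in the $z_i$, with coefficients at most $C(1+d_{ia})^{1-\alpha}$. For real $h$, uniqueness and reflection symmetry make $t_r=t_{-r}$ real for $|r|<N/2$.

At order $n$ in $h$, the functions $g$ and $\chi_a$ contain only $z_A$ with $|A|\le n$. For $n<N/4$ the recursion never uses $\prod_iz_i=p$, so these orders agree in the two sectors. By Cauchy's estimates, the $t_r$ of the two sectors differ by $O(e^{-cN})$.

**Two kinks.** Consider pairs $(a,b)$ modulo $(N,N)$, and put $\ell=b-a$. Call $\epsilon N\le\ell\le(1-\epsilon)N$ the bulk, and set $\vartheta=N^{1-\alpha}=o(1/N)$. The product rule for $L$ is
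$$L(ff')=fLf'+f'Lf-\Gamma(f,f'),\qquad\Gamma(f,f')=\sum_eJ_ec_e(\nabla_ef)(\nabla_ef').$$
Since $\nabla_ek_a=2\cdot\mathbf 1[a\in e]\,k_a+(X_e\tau_a)\nabla_e\chi_a$, we have
$$\Gamma(k_a,k_b)=G_{ab}k_ak_b+R_{ab},\qquad G_{ab}=4\sum_{e\ni a,b}J_ec_e,$$
$$\|R_{ab}\|_\infty\le C\sum_eJ_e\Big(\mathbf 1[a\in e]\,|\nabla_e\chi_b|_1+\mathbf 1[b\in e]\,|\nabla_e\chi_a|_1+|\nabla_e\chi_a|_1|\nabla_e\chi_b|_1\Big).$$

An edge has exactly one end in at most $2s(A)$ translates of $A$. Hence $\sum_b|\nabla_ef_b|_1\le4|f|_2$ for the translates $f_b$ of any $f$. After summing over $(a,b)$, the last term above contributes at most $CNh^2$. So does the second-order remainder of $\chi$ in the first two terms. For each bulk pair, $\chi^{(1)}$ contributes at most
$$C\sum_i(1+d_{ia})^{1-\alpha}(1+d_{ib})^{1-\alpha}=O(\vartheta).$$
Therefore
$$\sum_{\rm bulk}\|R_{ab}\|_\infty\le N\big(Ch^2+o(1)\big). \tag{D3}$$

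We next remove the fluctuating part $\tilde G_{ab}=G_{ab}-\langle G_{ab}\rangle$. The edges in $G_{ab}$ have length at least $\epsilon N$. Those with exactly one end in $A$ have total weight at most $C_\epsilon s(A)\vartheta$. It follows that $[G_{ab}]_1\le C_\epsilon\vartheta[g]_2=O(\vartheta)$. Moving $a$ or $b$ by one step changes $G_{ab}$ by $O(\vartheta)$ in supremum norm.

Solve $L\xi_{ab}=\tilde G_{ab}$ with $\langle\xi_{ab}\rangle=0$. By (A2), $[\xi_{ab}]_1=O(\vartheta)$. By the spectral gap, one step of $a$ or $b$ changes $\xi_{ab}\psi$ by $O(\vartheta)$. Apply (A4) first to $\xi$ and $\tilde G$, and then to their product:
$$\|\xi\psi\|,\ \|\tilde G\psi\|=O(\sqrt N\,\vartheta),\qquad\|\xi\tilde G\psi\|=O(N\vartheta^2)=o(1/N).$$

Define $f_{ab}=(1+\xi_{ab})k_ak_b$. Equation (D1) and the product rule give
$$\begin{aligned}Lf_{ab}={}&\big(2\kappa_N-\langle G_{ab}\rangle\big)f_{ab}+(1+\xi_{ab})\sum_rt_r\,(k_{a+r}k_b+k_ak_{b+r})\\&-\xi_{ab}\tilde G_{ab}k_ak_b-\Gamma(\xi_{ab},k_ak_b)-(1+\xi_{ab})R_{ab}.\end{aligned} \tag{D4}$$
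In the norm $\|\cdot\,\psi\|$, the first two terms of the second line are $o(1/N)$. With the same accuracy, we may restrict the sum to $|r|\le\sqrt N$ and replace its summands by $t_r(f_{a+r,b}+f_{a,b+r})$. Also, $\langle c_e\rangle=\langle\psi_p|X_e|\psi_p\rangle$. By (C4), $\langle G_{ab}\rangle$ is the same in both sectors up to $O(e^{-cN})$.

Take an auxiliary space with orthonormal basis $|a,b\rangle$, and let $e^{iq_a},e^{iq_b}$ be the unit shifts. Using the coefficients of the sector $p=+1$, define the Hermitian operator
$$H_2=2\kappa_N-\langle G_{ab}\rangle+\sum_{|r|\le\sqrt N}t_r\,(e^{irq_a}+e^{irq_b}).$$
Define two maps, both zero outside the bulk, by
$$\Theta|a,b\rangle=\frac{f^+_{ab}\psi_++f^-_{ab}\psi_-}{\sqrt2},\qquad\Theta_0|a,b\rangle=\Psi_{\{a+1,\dots,b\}} .$$
Their columns differ by at most $Ch+o(1)$. Let $E_{\rm gs}$ be the ground energy. Equations (D3) and (D4) give
$$\sum_{(a,b)}\big\|\big((H-E_{\rm gs})\Theta-\Theta H_2\big)|a,b\rangle\big\|\le N\big(Ch^2+o(1)\big), \tag{D5}$$
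where the sum covers the bulk pairs farther than $\sqrt N$ from its ends.

**The magnetization as a derivative.** Choose a smooth $u$, supported in $[2\epsilon,1-2\epsilon]$, with $|u'|\le C$ and $\|u'-(1-2x)\|_{L^2(0,1)}\le C\sqrt\epsilon$. A cutoff of $x(1-x)$ has these properties.

The relative velocity $v=2\sin q_b-2\sin q_a$ is nonzero almost everywhere. We can thus choose a trigonometric polynomial $F(q_a,q_b)$ with $\|vF-1\|_{L^2}\le\sqrt\epsilon$. Put $\mathcal O=u(\ell/N)F$.

The potential $\langle G_{ab}\rangle$ changes by $o(1/N)$ per step. With (D2) and Taylor's formula, this gives
$$\Big\|\frac Nh\,i[H_2,\mathcal O]-u'(\ell/N)\,vF\Big\|\le C_\epsilon h+o(1).$$

Let $m_0$ be multiplication by $1-2\ell/N$ on the bulk, and zero elsewhere. Let $\varrho$ denote any quantity bounded by $C\sqrt\epsilon+C_\epsilon h+o(1)$. The operator $D=(N/h)\,i[H_2,\mathcal O]-m_0$ then has $\|D\|\le C_\epsilon$ and Hilbert–Schmidt norm $\|D\|_{\rm HS}\le\varrho N$.

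Set $Y=\Theta\mathcal O\Theta^\dagger$. Each row and column of $\mathcal O$ has absolute sum at most $C_\epsilon$. In trace norm we therefore have $\|Y\|_{\rm tr}\le C_\epsilon N^2$ and, by (D5),
$$\Big\|\frac Nh\,i[H,Y]-\Theta(m_0+D)\Theta^\dagger\Big\|_{\rm tr}\le\varrho N^2. \tag{D6}$$

**Near orthogonality.** Take $\rho=1/(10h)$ and let $M=\max_A\rho^{s(A)}|\langle z_A\rangle|$. For nontrivial $A$, the identity $\langle Lz_A\rangle=0$ and the bound $|c_e-1|_\rho\le1/4$ give $\rho^{s(A)}|\langle z_A\rangle|\le M/4$. Hence $M=1$, that is, $|\langle z_A\rangle|\le(10h)^{s(A)}$.

For a bulk interval $A$ and $1\le j<\epsilon N$, at most $4j$ intervals $B$ have $|A\triangle B|=j$. All overlaps $\langle\Psi_A|\Psi_B\rangle$ with $|A\triangle B|\ge\epsilon N$ are exponentially small. For $|A\triangle B|>N/2$, this follows from (C4) with $\eta=100h$. Summing the rows of the Gram matrix gives, on the bulk,
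$$\|\Theta_0^\dagger\Theta_0-1\|\le Ch+o(1). \tag{D7}$$
Consequently,
$$\|\Theta D\Theta^\dagger\|_{\rm tr}\le\|\Theta\|_{\rm HS}\big(\|D\|_{\rm HS}\|\Theta_0\|+\|D\|\,\|\Theta-\Theta_0\|_{\rm HS}\big)\le\varrho N^2 .$$
Let $\Theta_1$ be the isometry in the polar decomposition of $\Theta_0$. By (D7), $\|\Theta-\Theta_1\|_{\rm HS}\le\varrho N$. Thus (D6) also holds with $\Theta_1m_0\Theta_1^\dagger$ in place of $\Theta(m_0+D)\Theta^\dagger$.

**Proof of Theorem 3.** Let $P$ now project on the levels with $|\ln(\omega/2\kappa)|\le\eta_0$. For $20h\le\eta_0$, Theorem 1 and Lemma 2(c) give $\operatorname{rank}P\le N^2$. By (C5), every column of $(1-P)\Theta_0$ has norm at most $Ch$.

The projector $P_1=\Theta_1\Theta_1^\dagger$ has rank $(1-2\epsilon+o(1))N^2$. Hence
$$\|P-P_1\|_{\rm HS}^2=\operatorname{rank}P-\operatorname{rank}P_1+2\operatorname{Tr}\big[(1-P)P_1\big]\le\varrho^2N^2 .$$
By (C4) with $\eta=100h$, the columns of $m\Theta_0-\Theta_0m_0$ have norm at most $50h+o(1)$. It follows that $PmP-\Theta_1m_0\Theta_1^\dagger$ has Hilbert–Schmidt norm at most $\varrho N$. Its rank is at most $2N^2$. Combining these estimates,
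$$\Big\|PmP-\frac Nh\,i[H,Y]\Big\|_{\rm tr}\le\varrho N^2 .$$

Average this over time, and write $\bar m=T^{-1}\int_0^Tm(t)\,dt$. The commutator integrates to a boundary term, so
$$\|P\bar mP\|_{\rm tr}\le\Big(\varrho+\frac{C_\epsilon N}{hT}\Big)N^2 .$$
The absolute diagonal entries of $\Theta_0^\dagger\bar m\Theta_0$ sum to at most $\|\Theta_0\|^2\|P\bar mP\|_{\rm tr}+ChN^2$. By translation invariance, each bulk length appears $N$ times in this sum. The remaining lengths contribute at most $2\epsilon+o(1)$ to (9).

Choosing first $\epsilon$ small, then $h$ small, and finally $hT/N$ and $N$ large proves (9). ∎

## Appendix E: The transition at subextensive energy

We use the space-time random-cluster representation [17,18]. It is a measure on bridges, of rate $2J_e$, and cuts, of rate $h$, on the ring times a circle of length $\beta$, with weight 2 per cluster. We need three standard properties:

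- Giving independent fair signs to the clusters at time zero yields the Gibbs law of $(\sigma^x_i)$.
- The measure is stochastically increasing in each $J_e$.
- Its bridges are dominated by independent Poisson processes of rates $2J_e$.

Let $E_R$ be the classical energy with the edges longer than $R$ removed. Let $\kappa_R=2\sum_{r\le R}r^{1-\alpha}$ and $\mu_R=4\sum_{r\le R}r^{-\alpha}$. For large $N$ and nonempty $X$,
$$E_R(X)\ge2|X|,\qquad E_R(X)\ge\begin{cases}\kappa_R,&|X|\text{ odd},\\ \mu_R,&|X|\text{ even}.\end{cases} \tag{E1}$$
If $|X|\ge\kappa+\mu$, the second bound follows from the first. Otherwise $X$ leaves a gap longer than $2R$, and the window count of Appendix B applies.

**Lemma 3.** *For $\kappa'<\kappa$ and $0<\delta<1$ there are $h_0,\beta_0>0$ such that, for $h\le h_0$, $\beta\ge\beta_0$ and large $N$,*
$$\mathbb P_\beta\big(|m|\le1-\delta/2\big)\le4\big(Ne^{-\beta\kappa'}\big)^2+4e^{-\delta N/16}.$$

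*Proof.* Choose $R$ and $\epsilon>0$ with $(1-\epsilon)\kappa_R\ge\kappa'$. We first reduce to range $R$.

If $|m|\le1-\delta/2$, no cluster has more than $(1-\delta/4)N$ sites at time zero. This event is decreasing, so removing the long edges makes it more likely. On this event the clusters can be split into two families, each with at least $\delta N/4$ sites. Reversing one family shows that $|m|\le1-\delta/4$ with conditional probability at least $1/2$. It therefore suffices, at the cost of a factor 2, to bound the probability of $s\ge\delta N/8$ in the range-$R$ model.

We use a space-time Peierls argument. Expanding in $h$ gives a measure on periodic kink trajectories $X(t)$, with $|X(t)|$ even and weight
$$h^{\#\text{flips}}\exp\Big(-\int_0^\beta E_R(X(t))\,dt\Big).$$
We also allow trajectories in which all spins end reversed. This at most doubles the normalization, since $|\operatorname{Tr}\Pi e^{-\beta H}|\le\operatorname{Tr}e^{-\beta H}$. It costs another factor 2.

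Divide time into slabs of length $\tau\in[\tau_0,2\tau_0]$. A cell is a bond together with a slab, and it is occupied if a kink visits it. Two cells are adjacent if their bonds are within distance $R$ and their slabs are equal or consecutive.

The connected sets of occupied cells split a trajectory into polymers, and its weight factorizes over them. Each polymer has an even number of kinks at all times or an odd number at all times. Any family containing an even number of odd polymers can be deleted. The probability that such a family occurs is thus at most the product of its weights.

For a connected set $\mathcal C$ of $n$ cells, let $w(\mathcal C)$ be the total weight of the polymers occupying exactly $\mathcal C$, with $E_R(X)$ replaced by $2\epsilon|X|$. By (E1), the even polymers on $\mathcal C$ weigh at most $w(\mathcal C)$ in total. The odd ones weigh at most $e^{-\beta\kappa'}w(\mathcal C)$.

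There are at most $4^n$ choices for the initial kinks and for the site–slab pairs that contain flips. If there are $j$ such pairs, at least $n-2j$ cells hold a kink throughout their slab. Hence
$$w(\mathcal C)\le(4y)^n,\qquad y=\max\big\{e^{-2\epsilon\tau},\,(e^{h\tau}-1)^{1/2}\big\},$$
provided that $y\le1$.

At most $(e(6R+2))^n$ connected sets of size $n$ contain a given cell. Choose $\tau_0=\beta_0$ large and then $h_0$ small. The sum of $w(\mathcal C)e^{R|\mathcal C|}$ over all $\mathcal C$ meeting the first slab is then at most $\delta N/16$.

Odd polymers meet the first slab and occur in pairs. The probability that any is present is at most $(Ne^{-\beta\kappa'})^2$.

If none is present, then $s\le\sum R|\mathcal C|$, summed over the polymers meeting the first slab. Expanding $\prod\big(1+(e^{R|\mathcal C|}-1)\big)$ over subfamilies gives
$$\mathbb E\big[e^s;\text{ no odd polymer}\big]\le e^{\delta N/16}.$$
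Markov's inequality completes the proof. ∎

**Lemma 4.** *If $b\kappa<1$ and $\beta\le b\ln N$, then $\langle m^2\rangle_\beta\to0$ for every $h$.*

*Proof.* In the dominating Poisson process, call a bond free if no edge covering it carries a bridge. This has probability $e^{-\beta\kappa_N}$. For two bonds at distance $d$, the joint probability divided by the product is at most $\exp(\beta\min\{\kappa,Cd^{2-\alpha}\})$.

Choose $0<2\theta<1-b\kappa$, and consider a stretch of $\lceil N^{1-\theta}\rceil$ bonds. Apply Chebyshev's inequality to its number of free bonds, separating the pairs with $d\le N^\theta$. The probability of finding no free bond is at most
$$CN^{2\theta+b\kappa-1}+\exp\big(C\beta N^{\theta(2-\alpha)}\big)-1\longrightarrow0 .$$
Two sites are disconnected if both arcs between them contain a free bond. Thus $\langle\sigma_i^x\sigma_j^x\rangle_\beta\to0$ uniformly for $d_{ij}\ge N^{1-\theta}$. The other pairs are a vanishing fraction. ∎

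*Proof of Theorem 4.* Let $\Phi(\beta)=\ln\operatorname{Tr}e^{-\beta(H-E_{\rm gs})}\ge0$, and let $\Phi_0$ be its value at $h=0$. The mean excitation energy $U=-\Phi'$ decreases from at least $N$ to zero. Define $\beta_N$ by $U(\beta_N)=N^\gamma$.

Theorem 1 and the exponentially small ground splitting give, for $h\le1/100$ and $\beta\le\ln N$,
$$\Phi_0(\beta e^{20h})-o(1)\le\Phi(\beta)\le\Phi_0(\beta e^{-20h}). \tag{E2}$$
For any $\nu<\min(\mu,\kappa)$ and large $\beta$ and $N$,
$$N\ln(1+e^{-\beta\mu})\le\Phi_0(\beta)\le\ln2+Ne^{-\beta\nu}. \tag{E3}$$
The lower bound follows from $E(A)\le\mu|A|$.

For the upper bound, split the kinks into maximal groups with consecutive distances at most $R$. The energy $E_R\le E$ is additive over these groups. By (E1), for suitable $R$ and $\epsilon$, a group of $n$ kinks costs at least $\nu+2\epsilon n$. There are at most $NR^{n-1}$ such groups. The Boltzmann weights of all groups thus sum to at most $Ne^{-\beta\nu}$, which proves (E3). Taking $\nu=3/2$ gives $\Phi(\ln N)\le1$ for large $N$.

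(a) We have $1+a<(1-\gamma)\kappa/\mu$. Choose $b$ and $\kappa'<\kappa$ with $b\mu<1-\gamma$ and $b\kappa'>1+a$, and put $\beta=b\ln N$. For small $h$, (E2) and (E3) give $\Phi(\beta)\ge N^{\gamma'}$ with some $\gamma'>\gamma$. Therefore
$$U(\beta)\ge\frac{\Phi(\beta)-\Phi(\ln N)}{\ln N}>N^\gamma .$$
Hence $\beta_N>\beta$, and Lemma 3 proves the first claim.

At inverse temperature $\beta$, the bound in Lemma 3 is $p_N=o(N^{-2a})$. By Markov's inequality, at least half of the Gibbs weight lies on eigenstates in which $|m|\le1-\delta/2$ has probability at most $2p_N$. By (C2), these are $(\delta,N^{-a})$-ferromagnetic for large $N$. Each has Gibbs weight at most $e^{-\Phi(\beta)}$. Their number is therefore at least $e^{\Phi(\beta)}/2\ge\exp(N^\gamma)$.

(b) Choose $b<1/\kappa$ and $\nu<\min(\mu,\kappa)$ with $b\nu>1-\gamma$. For small $h$ and large $N$,
$$U(b\ln N)\le\Phi(b\ln N-1)\le\ln2+CN^{1-b\nu e^{-20h}}<N^\gamma .$$
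Hence $\beta_N<b\ln N$, and Lemma 4 applies. ∎

## References

[1] D. J. Thouless, Phys. Rev. **187**, 732 (1969).

[2] J. C. Halimeh, V. Zauner-Stauber, I. P. McCulloch, I. de Vega, U. Schollwöck, and M. Kastner, Phys. Rev. B **95**, 024302 (2017).

[3] M. Collura, A. De Luca, D. Rossini, and A. Lerose, Phys. Rev. X **12**, 031037 (2022).

[4] F. Liu, R. Lundgren, P. Titum, G. Pagano, J. Zhang, C. Monroe, and A. V. Gorshkov, Phys. Rev. Lett. **122**, 150601 (2019).

[5] A. Lerose, B. Žunkovič, A. Silva, and A. Gambassi, Phys. Rev. B **99**, 121112(R) (2019).

[6] D. V. Vasilyev and A. A. Saberi, *Discrete scale invariance of Ising mesons*, arXiv:2609.35940.

[7] Á. L. Corps and A. Relaño, *Scarred ferromagnetic phase in the long-range transverse-field Ising model*, arXiv:2507.16421.

[8] M. F. Lapa and M. Levin, *Stability of ground state degeneracy to long-range interactions*, arXiv:2107.11396.

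[9] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[10] S. Gómez, Á. L. Corps, and A. Relaño, *Quantum thermalization mechanism and the emergence of symmetry-breaking phases*, arXiv:2506.13370.

[11] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

[12] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[13] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[14] N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002).

[15] L. Vanderstraeten, M. Van Damme, H. P. Büchler, and F. Verstraete, Phys. Rev. Lett. **121**, 090603 (2018).

[16] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).

[17] G. R. Grimmett, *Space-time percolation*, arXiv:0705.0506, which presents the representation of Aizenman, Klein, and Newman.

[18] J. E. Björnberg, *Graphical representations of Ising and Potts models*, arXiv:1011.2683, Chapter 2.
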